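\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,array}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbb E}
\newcommand{\pe}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
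\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\overline{\operatorname{av}}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Sh}{\mathsf H}

\title{Recovery of randomly displaced configurations:\\ entropy, unknown laws and cloaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The atoms of a configuration in $\R^d$, with boundedly many atoms in each unit ball, are moved by independent, identically distributed vectors, and one realization is observed. We construct a single Borel map that almost surely recovers both the displacement law and the configuration, up to a translation and an error of density zero. It works for every configuration of zero entropy and positive upper density, and for every law. The law is unknown, needs no moments, and may erase all Bragg peaks outside the origin. For crystals, Fourier quasicrystals with unit masses and generic regular model sets, there is no error. Conversely, a configuration with finitely many atomic species can be recovered by local rules under every law only if it has zero entropy. For configurations of arbitrary entropy, we prove that the diffraction and all other local statistics are recovered when the law is known and its characteristic function is nonzero almost everywhere. This includes every bounded displacement. The conclusion can fail when the zero set has arbitrarily small positive density.
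\end{abstract}

\tableofcontents

\section{Introduction}

A solid is never observed with its atoms at rest. In the simplest model of thermal motion, each atom is moved from its site by an independent random vector with a common law $\nu$. The diffraction is then multiplied by $|\varphi|^2$, where
\[
 \varphi(\lambda):=\int e^{-2\pi i\langle\lambda,u\rangle}\,d\nu(u),
\]
and a diffuse term is added \cite{Hof,AS2}. This formula and its analogue for amplitudes underlie the recovery theorems of Yakir \cite{Yakir}, Petrache and Viera \cite{PV}, and Antezana and Scazzola \cite{AS1,AS2}. Full recovery in these theorems requires that $\varphi$ have no zeros and, beyond the case of lattices, that $\varphi$ be known. Both requirements are restrictive. The law of the thermal motion is usually one of the unknowns. Moreover, Klatt, Kim and Torquato \cite{KKT} observed that the uniform law on a unit cell removes every nonzero Bragg peak of a lattice, a phenomenon they called cloaking.

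Which configurations can be recovered from one displaced copy, whatever the displacement law may be? We show that they are the configurations of zero entropy. No spectral assumption is involved, and the law need not be known, since it can be read from the same realization. We then turn to configurations of positive entropy and a known law. Here the positions are lost in general, but the diffraction is not, unless $\varphi$ vanishes on a set of positive measure. In particular, a known bounded displacement can never hide the diffraction.

To state the results, fix a compact metric space $W$ of \emph{labels}, such as atomic species or scattering amplitudes, and put $E:=\R^d\times W$. The unlabeled case is that in which $W$ is a point. A \emph{configuration} is a locally finite counting measure $X=\sum_i\delta_{(p_i,w_i)}$ on $E$. The configurations form a Polish space $\cN$ under the vague topology. We write $X-t$ for the translate of $X$ by $-t\in\R^d$, and $X(A):=X(A\times W)$ for $A\subseteq\R^d$. Let
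\[
 \cX_M:=\{X\in\cN:\ X(U)\le M\text{ for every open unit ball }U\},
 \qquad \cX:=\bigcup_{M\in\N}\cX_M .
\]
Each $\cX_M$ is compact, and $\cX$ contains all finite unions of uniformly discrete sets. Given $X\in\cX$ and i.i.d.\ vectors $\xi_i$ with law $\nu$, the observation is
\[
 X_\xi:=\sum_i\delta_{(p_i+\xi_i,\,w_i)} .
\]
It belongs to $\cN$ almost surely, and it does not record which site an atom came from. If $W\subseteq\Cc$, then $X$ defines the weighted measure $\mu_X:=\sum_iw_i\delta_{p_i}$. When the weights are nonzero and $\nu$ is non-atomic, observing $X_\xi$ is the same as observing the displaced measure $\sum_iw_i\delta_{p_i+\xi_i}$ of \cite{AS2}.

\subsection{Main results}

Let $B_R$ be the closed ball of radius $R$ about the origin. We denote the volume of $A$ by $|A|$ and the average over $A$ by $\fint_A$, and we put
\[
 \av_t\,h(t):=\limsup_{R\to\infty}\fint_{B_R}h(t)\,dt .
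\]
For $X\in\cX_M$, let $\cV(X)$ be the set of weak accumulation points of $\fint_{B_R}\delta_{X-t}\,dt$ as $R\to\infty$. It is a nonempty compact set of stationary probability measures on $\cX_M$. We say that $X$ has \emph{zero entropy} if every $P\in\cV(X)$ has Kolmogorov--Sinai entropy $\ent(P)=0$. This is the analogue of a completely deterministic sequence \cite{Weiss}. It does not require $X$ to have patch frequencies, or even a density.

The class is large. By the variational principle, it contains every configuration whose orbit closure has zero topological entropy, for example the vertex sets of the Penrose and pinwheel tilings and the Thue--Morse and Rudin--Shapiro combs \cite{BG}. It also contains every unlabeled configuration with singular diffraction (Proposition~\ref{prop:singular}), such as the visible lattice points.

\paragraph{Recovery with an unknown law.}
Two ambiguities cannot be avoided. First, translating $X$ and $\nu$ in opposite directions does not change the observation. We call $\nu$ \emph{centered} if the smallest median of each coordinate is zero. Every law has exactly one centered translate. Second, if $\nu$ is a nondegenerate Gaussian, moving one atom of $X$ replaces the law of $X_\xi$ by an equivalent law, so no rule is almost surely correct for both configurations. We say that $X,X'\in\cX$ \emph{agree in density}, and write $X\approx X'$, if
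\[
 \av_t\,\bigl|(X-t)(f)-(X'-t)(f)\bigr|=0\qquad\text{for every }f\in C_c(E).
\]
For uniformly discrete sets this means that, for every $\eps>0$, the points of either set at distance more than $\eps$ from the other have density zero. If $X\approx X'$, then $\cV(X)=\cV(X')$, and the two diffraction measures coincide as soon as one of them exists.

\begin{teo}\label{thm:blind}
There is a Borel map $\cR:\cN\to\cX\times\operatorname{Prob}(\R^d)$, depending only on $d$ and $W$, with the following property. For every $X\in\cX$ of zero entropy and positive upper density, and for every centered law $\nu$, almost surely
\[
 \cR(X_\xi)=(X^*,\nu)\qquad\text{with}\qquad X^*\approx X .
\]
\end{teo}

The theorem applies to every such $X$, not only to almost every member of an ensemble. As an illustration, the diffraction of the Rudin--Shapiro comb is Lebesgue measure both before and after any displacement \cite{AS2}, so it says nothing about $\nu$. Nevertheless, one realization determines $\nu$, and it determines the comb up to density zero.

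For the standard models of crystals and quasicrystals the error can be removed. Call $X\in\cX_M$ \emph{regularly almost periodic} if
\[
 X-t=\Phi(\iota(t)),\qquad t\in\R^d,
\]
where $\iota$ is a continuous homomorphism with dense range from $\R^d$ to a compact metrizable abelian group $\T$, and $\Phi:\T\to\cX_M$ is a Borel map that is continuous almost everywhere and at each point of $\iota(\R^d)$. Bohr almost periodic configurations have this form with $\Phi$ continuous. They include periodic sets, sine-modulated lattices and translation bounded crystalline measures with positive integer masses. Regular model sets in generic position have this form with $\Phi$ given by the cut-and-project construction \cite{BLM}.

\begin{cor}\label{cor:exact}
There is a Borel map $\cR_0$, depending only on $d$ and $W$, such that $\cR_0(X_\xi)=(X,\nu)$ almost surely, for every nonempty regularly almost periodic $X$ and every centered law $\nu$.
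\end{cor}

\paragraph{The entropy criterion.}
One fixed configuration is trivially recovered by a constant map, so a converse must restrict the admissible rules or concern an ensemble. We prove a converse of each kind. A bounded Borel function $G:\cN\to\R$ is \emph{local}, of range $r$, if $G(Y)$ depends only on the atoms of $Y$ in $B_r$. We say that $X$ is \emph{locally recoverable} under $\nu$ if, for every real $f\in C_c(E)$ and $\eps>0$, there is a local $G$ with
\[
 \av_t\,\e\bigl|G(X_\xi-t)-(X-t)(f)\bigr|<\eps .
\]
The rule $G$ may be designed with full knowledge of $X$ and $\nu$, and its range may be arbitrarily large.

\begin{teo}\label{thm:criterion}
Let $W$ be finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A configuration $X\in\cX$ is locally recoverable under every law if and only if it has zero entropy.
\item Let $X$ be random, with a stationary law $P$ on $\cX_M$, and independent of the displacements. Then $X$ is almost surely a Borel function of $X_\xi$ for every law $\nu$ if and only if $\ent(P)=0$.
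\end{enumerate}
In both cases, if the entropy is not zero, recovery fails for the Gaussian law with covariance $\sigma^2I$ for all sufficiently large $\sigma$.
\end{teo}

\paragraph{Recovery of the diffraction at arbitrary entropy.}
For a disordered alloy or a random tiling, one can still ask for the diffraction. Some knowledge of $\nu$ is now necessary, because $X$ could itself be a displaced lattice. The next result shows that zeros of $\varphi$ do no harm if they form a null set, even when this set contains every nonzero Bragg peak.

\begin{teo}\label{thm:nocloak}
Suppose that $\varphi\ne0$ almost everywhere, and let $M\in\N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ and $X'$ are stationary random elements of $\cX_M$ whose displacements have the same law, then $X$ and $X'$ have the same law.
\item For every continuous $H:\cX_M\to\R$ and $\eps>0$ there are a continuous local function $G$ and constants $c,R_0>0$ such that, for all $X\in\cX_M$ and $R\ge R_0$,
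\[
 \pe\Bigl(\Bigl|\fint_{B_R}G(X_\xi-t)\,dt-\fint_{B_R}H(X-t)\,dt\Bigr|>\eps\Bigr)\le e^{-cR^d}.
\]
\end{enumerate}
Consequently, if $W\subseteq\Cc$ and $\nu$ is known, a single rule almost surely recovers the diffraction of $\mu_X$ from $X_\xi$, for every $X\in\cX$ such that $\mu_X$ has an autocorrelation.
\end{teo}

The hypothesis holds for every law with an exponential moment, since $\varphi$ is then real analytic. It holds in particular for the uniform law on a unit cell. The bound on the local number of atoms cannot be dropped in (i): the uniform law on $[0,1]$ turns a randomly translated Poisson process of intensity $1+\cos2\pi x$ into a homogeneous one.

\paragraph{Total cloaking.}
For unlabeled configurations, say that $\nu$ \emph{cloaks totally} if there are random subsets $X$ and $X'$ of two lattices such that $X_\xi$ and $X'_\xi$ have the same law, while $X$ and $X'$ have almost surely constant diffraction measures with different sets of Bragg peaks. By Fubini's theorem, no measurable rule can then recover the diffraction of every uniformly discrete set, even if $\nu$ is known.

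\begin{teo}\label{thm:cloak}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every law whose characteristic function has compact support cloaks totally. If $\varphi$ vanishes outside $(-\delta,\delta)^d$, with $0<\delta<1$, then for every $a\in(0,1)$ one can take $X\subseteq\Z^d$ and $X'\subseteq a\Z^d$, both of density $(1-\delta)^d$.
\item For every $\eps>0$ there is a law that cloaks totally and for which the zero set of $\varphi$ is periodic, of density less than $\eps$.
\end{enumerate}
\end{teo}

With $\delta$ small and $a$ close to one, the two sets in (i) are lattices with a small fraction of vacancies, so their entropies are as small as we please. Thus zero entropy cannot be relaxed to small entropy in Theorem~\ref{thm:blind}, even if one asks only for the diffraction. By (ii), measure zero cannot be relaxed to small density in Theorem~\ref{thm:nocloak}. We do not determine exactly which zero sets of positive measure allow total cloaking.

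\subsection{Relation with previous results}

Table~\ref{tab} compares the recovery statements for i.i.d.\ displacements.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{2.7cm}>{\raggedright\arraybackslash}p{4cm}>{\raggedright\arraybackslash}p{4.4cm}>{\raggedright\arraybackslash}p{3.3cm}@{}}
\hline
 & Configuration & Law & Recovered\\
\hline
Yakir \cite{Yakir} & lattice & $\varphi$ without zeros, moment of order $>d$ & the lattice\\
Petrache and Viera \cite{PV} & uniformly discrete, singular diffraction & known, $\varphi$ without zeros, moment of order $>d$ & Fourier--Bohr coefficients\\
Antezana and Scazzola \cite{AS1} & translation bounded crystalline measure & known, $\varphi$ without zeros, moment of order $\max\{2,d\}$ & the measure\\
Antezana and Scazzola \cite{AS2} & translation bounded, with autocorrelation & known, non-atomic, $\varphi$ without zeros & the diffraction\\
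Theorem~\ref{thm:blind} & in $\cX$, zero entropy, positive upper density & unknown, arbitrary & the law, and $X$ up to density zero\\
Theorem~\ref{thm:nocloak} & any element of $\cX$ & known, $\varphi\ne0$ almost everywhere & all local statistics\\
\hline
\end{tabular}
\caption{Recovery from one realization.}\label{tab}
\end{table}

The papers \cite{AS1,AS2} are more general than ours in two respects. They allow unboundedly many atoms of small weight in a unit ball, and they allow an atom to split into a random cluster. They also give closed formulas, whereas our maps use compactness and we obtain no rate in Theorem~\ref{thm:blind}. Some dependent displacements are treated in \cite{Yakir,PV}. Concerning zeros of $\varphi$, it is shown in \cite{KKT} that the four-point function of the uniformly displaced integer lattice reveals its period. Theorems~\ref{thm:blind} and~\ref{thm:nocloak} turn this observation into general results.

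The principle that a signal of zero entropy can be separated from independent noise goes back to Furstenberg \cite{Fur} and to Furstenberg, Peres and Weiss \cite{FPW}. The sufficiency in Theorem~\ref{thm:criterion}(ii) is a point process analogue of their filtering theorems. In those results the observations remain attached to their sites. The same is true of the universal denoiser for individual sequences and a known channel in \cite{DUDE}. Deconvolution with an unknown noise law, from independent samples and by a different mechanism, is studied in \cite{GLL}.

Three ingredients of our proofs have known sources. The estimator in Section~\ref{sec:blind} is penalized least squares in the manner of \cite{BBM}. Lemma~\ref{lem:singular} is a covering version of the classical fact that singular spectrum forces zero entropy \cite{RS}; see \cite{BLR} for pure point diffraction. Finally, Lagarias and Rodgers \cite{LR} proved that discrete sine processes on different lattices have the same band-limited correlations. Lemma~\ref{lem:dpp} is a variant of their result, and Theorem~\ref{thm:cloak} applies it to displacements.

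\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces the generating functionals used throughout. Section~\ref{sec:conc} proves a concentration inequality that is uniform in the law, and a covering form of zero entropy. Section~\ref{sec:blind} proves Theorem~\ref{thm:blind} in two steps. Zero entropy allows us to estimate, from one realization, the \emph{law} of $X_\xi$ as seen from most locations. The generating functional of this law is a product of linear factors, one for each atom, and its zeros determine both $X$ and $\nu$. Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. Section~\ref{sec:known} proves Theorem~\ref{thm:nocloak} by conditioning on the singular part of the dynamical spectrum. Section~\ref{sec:cloak} constructs the examples of Theorem~\ref{thm:cloak}.

\section{Preliminaries}\label{sec:prelim}

We write $Q_L:=[0,L)^d$, where $L$ is always a positive integer. The empty configuration is denoted by $0$, and the translate of a law $\nu$ by $a$ is denoted by $\nu+a$.

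\subsection{Test functions and generating functionals}

Let $\cA$ be the Banach space of continuous functions $f:E\to\Cc$ with
\[
 \|f\|:=\frac1{|B_1|}\int_{\R^d}\ \sup_{|y-x|\le1,\ w\in W}|f(y,w)|\,dx<\infty .
\]
The space $C_c(E)$ is dense in $\cA$, and translations act isometrically and strongly continuously. Since the integrand is at least $|f(p,w)|$ on the unit ball about $p$,
\begin{equation}\label{eq:amalgam}
 \|f\|_\infty\le\|f\|,\qquad X(|f|)\le M\|f\|\quad(X\in\cX_M).
\end{equation}
Put $f^\nu(p,w):=\int f(p+u,w)\,d\nu(u)$, so that $\|f^\nu\|\le\|f\|$, and
\[
 \Pi_X(f):=\prod_i\bigl(1+f(p_i,w_i)\bigr).
\]
For $X\in\cX_M$ this is an entire function of $f\in\cA$, and
\[
 |\Pi_X(f)-\Pi_X(g)|\le M\|f-g\|\,e^{M\max(\|f\|,\|g\|)} .
\]
Approximation by compactly supported functions shows that $(X,f)\mapsto\Pi_X(f)$ is continuous on $\cX_M\times\cA$. By independence,
\begin{equation}\label{eq:pgf}
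 \e\,\Pi_{X_\xi}(g)=\Pi_X(g^\nu),\qquad g\in C_c(E).
\end{equation}
We also have $\e X_\xi(A)=\int X(A-u)\,d\nu(u)$. Hence $\e X_\xi(A)\le C_dM|A|$ for every ball $A$ of radius at least one, whatever the law.

Fix a sequence $(g_j)_{j\ge1}$ in $\{g\in C_c(E):-1<g\le0\}$ such that every element of this set is a uniform limit of terms $g_j$ supported in a common compact set. The functions
\[
 F_j(Y):=\Pi_Y(g_j)\in(0,1],\qquad Y\in\cN,
\]
are continuous and local. Their expectations determine the Laplace functional, and therefore the law, of a random configuration. For a bounded Borel function $F$ write $KF(X):=\e F(X_\xi)$, and define
\[
 \Gamma(X,\nu):=\bigl(KF_j(X)\bigr)_{j\ge1}=\bigl(\Pi_X(g_j^\nu)\bigr)_{j\ge1}\in[0,1]^\N .
\]
Thus $\Gamma(X,\nu)$ encodes the law of $X_\xi$. It is continuous in $X\in\cX_M$ and Borel in $\nu$, hence jointly Borel. We give $[0,1]^\N$ the metric $|z-z'|:=\sum_j2^{-j}|z_j-z'_j|$. Then
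\[
 \rho(X,X'):=\sum_j2^{-j}|F_j(X)-F_j(X')|
\]
metrizes each $\cX_M$, and $D(X,X'):=\av_t\,\rho(X-t,X'-t)$ is a translation invariant pseudometric. By compactness of $\cX_M$, we have $X\approx X'$ if and only if $D(X,X')=0$.

\subsection{Entropy and diffraction}

Let $\Sh$ denote Shannon entropy. A finite Borel partition $\alpha$ of $\cX_M$ is viewed as a function, and $\alpha^L(X):=(\alpha(X-n))_{n\in Q_L\cap\Z^d}$. For a stationary law $P$,
\[
 \ent(P):=\sup_\alpha\lim_{L\to\infty}L^{-d}\,\Sh_P(\alpha^L).
\]
Ergodicity is not assumed anywhere. We use Fano's inequality \cite[Ch.~2]{CT} in the following form. If two random words $U,U'$ of length $N$ over $k$ letters differ in an expected fraction at most $\eps\le1/2$ of their places, then
\begin{equation}\label{eq:fano}
 \Sh(U\mid U')\le N\vartheta_k(\eps),\qquad
 \vartheta_k(\eps):=-\eps\log\eps-(1-\eps)\log(1-\eps)+\eps\log k .
\end{equation}
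For $X\in\cX_M$ and a real continuous function $H$ on $\cX_M$,
\begin{equation}\label{eq:avmax}
 \av_t\,H(X-t)=\max_{P\in\cV(X)}\int H\,dP .
\end{equation}

The autocorrelation $\gamma$ of $\mu_X$ is the vague limit of $|B_R|^{-1}\sum_{p_i,p_k\in B_R}w_i\overline{w_k}\,\delta_{p_i-p_k}$, when it exists, and the diffraction is the positive measure $\widehat\gamma$ \cite[Ch.~9]{BG}. For unlabeled configurations all weights are one. Put $\widetilde f(x):=\overline{f(-x)}$. Expanding the square and discarding a boundary layer gives
\begin{equation}\label{eq:auto}
 \gamma(f*\widetilde f)=\lim_{R\to\infty}\fint_{B_R}|\mu_{X-t}(f)|^2\,dt,\qquad f\in C_c(\R^d).
\end{equation}
By polarization and approximation, countably many of these values determine $\gamma$.

\section{Concentration and dictionaries}\label{sec:conc}

This section contains the two estimates on which recovery rests. The first says that the noise is very unlikely to correlate with a fixed pattern. The second says that zero entropy leaves few patterns to consider.

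\begin{lem}\label{lem:conc}
Let $X\in\cX_M$, let $\nu$ be arbitrary, and let $F:\cN\to[0,1]$ be local of range $r\ge1$. Put $b:=|B_r|$ and
\[
 \eta(t):=F(X_\xi-t)-KF(X-t).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $A$ be a ball or a cube, let $a:A\to[-1,1]$ be measurable, and let $v\ge\e X_\xi(A+B_r)$. For $0<x\le v$,
\[
 \pe\Bigl(\Bigl|\int_Aa\eta\Bigr|>2b\sqrt{vx}\Bigr)\le2e^{-x}.
\]
\item If $L^{-d}\le\eps\le1$ and $\cC$ is a set of at most $e^{\eps L^d}$ measurable functions $Q_L\to[-1,1]$, then
\[
 \e\max_{a\in\cC}\Bigl|\fint_{Q_L}a\eta\Bigr|\le C\sqrt\eps,\qquad C=C(d,r,M).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $S:=\int_Aa(t)F(X_\xi-t)\,dt$, so that $S-\e S=\int_Aa\eta$. Let $S_i$ be the same integral with the $i$-th atom removed, and let $I_i$ be the indicator of $\{p_i+\xi_i\in A+B_r\}$. Removing the atom changes the integrand only within distance $r$ of $p_i+\xi_i$, so $|S-S_i|\le bI_i$. Let $\cF_i:=\sigma(\xi_1,\dots,\xi_i)$ and $U_i:=\e[S-S_i\mid\cF_i]$. Then $|U_i|\le bI_i$. Since $S_i$ does not involve $\xi_i$,
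\[
 \e[S\mid\cF_i]-\e[S\mid\cF_{i-1}]=U_i-\e[U_i\mid\cF_{i-1}].
\]
For $|\theta|\le1/b$, the inequality $e^y\le1+y+y^2$ on $[-1,1]$ gives
\[
 \e[e^{\theta U_i}\mid\cF_{i-1}]\le\exp\bigl(\theta\,\e[U_i\mid\cF_{i-1}]+\theta^2b^2\,\e I_i\bigr).
\]
We have $\sum_i\e I_i\le v$. Iterating and using bounded martingale convergence, we obtain
\begin{equation}\label{eq:mgf}
 \e\exp\Bigl(\theta\int_Aa\eta\Bigr)\le e^{\theta^2b^2v},\qquad|\theta|\le1/b .
\end{equation}
Markov's inequality with $\theta=\pm\sqrt{x/v}/b$ proves (i). In (ii) we may take $v=C(d,r,M)L^d$. With $\theta=\sqrt\eps/b$, Jensen's inequality and \eqref{eq:mgf} give
\[
 \e\max_{a\in\cC}\Bigl|\int_{Q_L}a\eta\Bigr|
 \le\frac{\log2+\eps L^d+\theta^2b^2v}{\theta}\le b\sqrt\eps\,(2L^d+v).\qedhere
\]
\end{proof}

A finite set of functions on $Q_L$ will be called a \emph{dictionary}, and its elements \emph{words}.

\begin{lem}\label{lem:dict}
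Let $\cV$ be a compact set of stationary laws on $\cX_M$, all of zero entropy, and let $m:\cX_M\to[0,1]$ be continuous. For every $\eps>0$ there are arbitrarily large $L$ and a dictionary $\cC$ of at most $e^{\eps L^d}$ words $Q_L\to[0,1]$ such that the continuous function
\begin{equation}\label{eq:Delta}
 \Delta(Z):=\min_{c\in\cC}\fint_{Q_L}|m(Z-s)-c(s)|\,ds,\qquad Z\in\cX_M,
\end{equation}
satisfies $\int\Delta\,dP<\eps$ for every $P\in\cV$.
\end{lem}

\begin{proof}
Assume $\eps<1$. Choose a finite partition $\alpha$ such that $|m(Z-s)-m(Z'-s)|<\eps/2$ for all $s\in Q_1$ whenever $\alpha(Z)=\alpha(Z')$. Fix $P\in\cV$. At most $e^{\eps L^d/2}$ cells of $\alpha^L$ have probability at least $e^{-\eps L^d/2}$. By Markov's inequality, the other cells have total probability at most $2\Sh_P(\alpha^L)/(\eps L^d)$. This is less than $\eps/2$ for a suitable $L=L_P$. Choose one $Z$ in each cell of the first kind, and let $\cC_P$ consist of the words $s\mapsto m(Z-s)$. The corresponding function \eqref{eq:Delta} has integral less than $\eps$ for $P$, and hence for all laws in a neighborhood of $P$.

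Cover $\cV$ by the neighborhoods of $P_1,\dots,P_k$. Let $L$ be any common multiple of the $L_{P_i}$ with $k\le e^{\eps L^d/2}$. For each $i$, tile $Q_L$ by cubes of side $L_{P_i}$ and fill these cubes with words of $\cC_{P_i}$ in all possible ways. This gives at most $ke^{\eps L^d/2}\le e^{\eps L^d}$ words in total. The bound on $\int\Delta\,dP$ follows from stationarity.
\end{proof}

\section{Recovery with an unknown law}\label{sec:blind}

Theorem~\ref{thm:blind} follows from two propositions. We state them, deduce the theorem and its corollary, and then prove them.

\begin{prop}\label{prop:denoise}
There is a Borel map $z^*:\cN\times\R^d\to[0,1]^\N$ such that, for every $X\in\cX$ of zero entropy and every law $\nu$, almost surely
\[
 \av_t\,\bigl|z^*(X_\xi,t)-\Gamma(X-t,\nu)\bigr|=0 .
\]
\end{prop}

\begin{prop}\label{prop:ident}
Let $X,X'\in\cX$, with $X\ne0$. If $\Gamma(X,\nu)=\Gamma(X',\nu')$, then $X'=X-a$ and $\nu'=\nu+a$ for some $a\in\R^d$. In particular, $\Gamma$ is injective on the set of pairs with $X\ne0$ and $\nu$ centered, and $\Gamma(\cdot,\nu)$ is injective on $\cX$ for each fixed $\nu$.
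\end{prop}

\subsection{Construction of the recovery map}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
We describe the map on an input $Y\in\cN$ and analyze it when $Y=X_\xi$, with $X\in\cX_M$, on the event of Proposition~\ref{prop:denoise}. If a step is undefined for some input, the map returns a fixed value. Write $z^*(t)=z^*(Y,t)$ and $z(t)=\Gamma(X-t,\nu)$.

\emph{The law.} Let $S$ be the set of points $\zeta\in[0,1]^\N$ such that $\{t:z^*(t)\in U\}$ has positive upper density for every neighborhood $U$ of $\zeta$. The set $S$ is closed. A covering argument shows that $S$ meets every compact set that $z^*$ visits with positive upper density. Since $\av_t|z^*(t)-z(t)|=0$, the set $S$ does not change if $z^*$ is replaced by $z$. It is therefore contained in the compact set $\Gamma(\cX_M,\nu)$.

As $X$ has positive upper density and belongs to $\cX_M$, its translates visit the compact set $\{Z\in\cX_M:Z(B_1)\ge1\}$ with positive upper density. Hence $S$ contains a point other than $\Gamma(0,\nu)=(1,1,\dots)$. Select such a point $\zeta$. By Proposition~\ref{prop:ident}, it has exactly one representation $\zeta=\Gamma(Z,\nu^*)$ with $Z\in\cX\setminus\{0\}$ and $\nu^*$ centered, and $\nu^*=\nu$.

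These operations are Borel. Indeed, $S$ meets an open set $U$ exactly when $z^*$ visits with positive upper density some closed ball contained in $U$, taken from a fixed countable family. The Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Kechris} then gives Borel selections forming a dense sequence in $S$, and we take the first one different from $(1,1,\dots)$. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[15.2]{Kechris}, so $\nu^*$ is a Borel function of $\zeta$.

\emph{The configuration.} Put $A_n:=B_{2^n}$ for $n\ge1$, $A_0:=\varnothing$, and
\[
 e_n(k):=\inf_{Z\in\cX_k}\fint_{A_n}|\Gamma(Z-t,\nu^*)-z^*(t)|\,dt,\qquad k\in\N .
\]
By continuity, the infimum may be taken over a fixed dense sequence in $\cX_k$. Let $k^*$ be the least $k$ with $e_n(k)\to0$. Testing with $Z=X$ shows that $k^*\le M$. Let $X_n$ be the first term of the dense sequence in $\cX_{k^*}$ that attains $e_n(k^*)$ within $1/n$. Then
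\[
 \fint_{A_n}|\Gamma(X_n-t,\nu)-\Gamma(X-t,\nu)|\,dt\longrightarrow0 .
\]
The map $\Gamma(\cdot,\nu)$ is continuous and injective on the compact space $\cX_M$, so its inverse is uniformly continuous. Consequently $\fint_{A_n}\rho(X_n-t,X-t)\,dt\to0$.

Let $X^*$ coincide with $X_n$ on $A_n\setminus A_{n-1}$ for each $n$. An open unit ball meets at most two of these shells, so $X^*\in\cX_{2M}$. For each $j$ we have $F_j(X^*-t)=F_j(X_n-t)$ throughout the $n$-th shell, except in a boundary layer of fixed width. Summing over the shells gives $\av_t|F_j(X^*-t)-F_j(X-t)|=0$. Hence $X^*\approx X$, and we set $\cR(Y):=(X^*,\nu^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Write $X-t=\Phi(\iota(t))$. The averages of $\delta_{\iota(t)}$ over balls converge to Haar measure on $\T$, and $\Phi$ is continuous almost everywhere. Hence $\cV(X)$ consists of the image of Haar measure under $\Phi$. By continuity, $\Phi(y+\iota(t))=\Phi(y)-t$ for each $t$ and almost every $y$. This image is thus a factor of a group rotation, and $X$ has zero entropy. It has positive density because $\Phi$ is continuous at $0$ and $\Phi(0)\ne0$. Theorem~\ref{thm:blind} supplies $\nu$ and a configuration $X^*\approx X$.

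The function $\omega(y):=\int_\T\rho(\Phi(x+y),\Phi(x))\,dx$ is continuous and vanishes at $0$. Equidistribution gives $D(X-t,X)=\omega(\iota(t))$. Therefore, for every $\delta>0$, the set
\[
 T_\delta:=\{t:D(X^*-t,X^*)<\delta\}=\{t:\omega(\iota(t))<\delta\}
\]
has positive lower density. We claim that $\sup_{t\in T_\delta}\rho(X-t,X)\to0$ as $\delta\to0$. Suppose that $\omega(\iota(t_n))\to0$. Passing to a subsequence, $\iota(t_n)\to y$ with $\omega(y)=0$, so $\Phi(x+y)=\Phi(x)$ for a dense set of $x$. Since $\Phi$ is continuous at $\iota(t_n)$, we can choose $x_n$ in this set so that $x_n+y$ is within $1/n$ of $\iota(t_n)$ and $\rho(\Phi(x_n+y),X-t_n)<1/n$. Then $x_n\to0$ and $\Phi(x_n+y)=\Phi(x_n)\to X$. Hence $X-t_n\to X$, which proves the claim.

It follows that, for every $j$,
\[
 F_j(X)=\lim_{k\to\infty}\ \limsup_{R\to\infty}\fint_{T_{1/k}\cap B_R}F_j(X^*-t)\,dt,
\]
because $X^*$ may be replaced by $X$ in an average over a set of positive lower density. The right-hand side is a Borel function of $X^*$, and the injective Borel map $X\mapsto(F_j(X))_j$ has a Borel inverse.
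\end{proof}

\subsection{Proofs of the two propositions}

\begin{proof}[Proof of Proposition~\ref{prop:denoise}]
It suffices to construct one coordinate of $z^*$. Fix $F=F_j$, of range $r\ge1$, and put $b=|B_r|$ and $A_n=B_{2^n}$ as before.

\emph{The estimator.} A \emph{scheme} is a triple $(L,u,\cC)$, where $u\in\Q^d$ and $\cC$ is a nonempty dictionary of dyadic step functions $Q_L\to[0,1]\cap\Q$. Enumerate the schemes by $i\ge1$. Let $\cM_{n,i}$ be the finite set of functions on $A_n$ obtained by placing a word of the $i$-th scheme on each cube $u+Lk+Q_L$, $k\in\Z^d$. Give a function $c\in\bigcup_i\cM_{n,i}$ the cost
\[
 \ell_n(c):=\min\{i+\log\#\cM_{n,i}:\ c\in\cM_{n,i}\},
 \qquad\text{so that}\qquad\sum_ce^{-\ell_n(c)}\le1 .
\]
The \emph{candidates} are the finitely many $c$ with $\ell_n(c)\le|A_n|$. Given $Y\in\cN$, put
\[
 y(t):=F(Y-t),\qquad V_n:=Y(A_n+B_r)+3|A_n|,\qquad
 \pi_n(c):=4b\sqrt{V_n(\ell_n(c)+n)} .
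\]
Let $c_n$ be the first candidate, in a fixed order, that minimizes $\int_{A_n}(y-c)^2+\pi_n(c)$. If there is no candidate, put $c_n=0$. The estimator is the function equal to $c_n$ on $A_n\setminus A_{n-1}$. Its definition does not involve $X$, $M$ or $\nu$.

\emph{Comparison with the best candidate.} Let $Y=X_\xi$, $m(t):=KF(X-t)$ and $\eta:=y-m$. Put $v_n:=\e Y(A_n+B_r)+2|A_n|=O(|A_n|)$. The count $Y(A_n+B_r)$ is a sum of independent indicators, so its variance is $O(|A_n|)$. By Chebyshev's inequality and Borel--Cantelli, almost surely $v_n\le V_n\le v_n+2|A_n|$ for large $n$.

Apply Lemma~\ref{lem:conc}(i) to each candidate, with $a=c-m$, $v=v_n$ and $x=\ell_n(c)+n$. For large $n$ we have $x\le v_n$, and the exceptional probabilities add up to at most $2e^{-n}$. Hence, almost surely, for large $n$ every candidate satisfies $2|\int_{A_n}\eta(c-m)|\le\pi_n(c)$. Now use the identity
\begin{equation}\label{eq:square}
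 \int(y-c)^2=\int\eta^2+\int(c-m)^2-2\int\eta\,(c-m)
\end{equation}
for $c_n$ and for an arbitrary candidate $c$. By the minimality of $c_n$,
\begin{equation}\label{eq:oracle}
 \int_{A_n}(c_n-m)^2
 \le\int_{A_n}\bigl((y-c_n)^2-\eta^2\bigr)+\pi_n(c_n)
 \le\int_{A_n}(c-m)^2+2\pi_n(c).
\end{equation}

\emph{Existence of good candidates.} Fix $\eps\in(0,1/2)$. Lemma~\ref{lem:dict}, applied to $\cV(X)$ and $KF$, together with \eqref{eq:avmax}, gives $L$ and $\cC$ with $\av_t\Delta(X-t)<\eps$. As this inequality is strict, we may assume that the words are rational dyadic step functions. Let $J_n:=\{k\in\Z^d:|Lk|\le2^n+2\sqrt dL\}$. For each $u\in Q_L$, the cubes $u+Lk+Q_L$ with $k\in J_n$ cover $A_n$. Placing the best word on each of them yields a function $c$ with
\[
 \int_{A_n}|c-m|\le s_n(u):=L^d\sum_{k\in J_n}\Delta(X-u-Lk).
\]
The average of $s_n$ over $Q_L$ is at most the integral of $\Delta(X-t)$ over $|t|\le2^n+3\sqrt dL$, which is less than $\eps|A_n|$ for large $n$. The function $t\mapsto\Delta(X-t)$ is uniformly continuous. Hence there is a finite subset of $Q_L\cap\Q^d$, independent of $n$, that for each large $n$ contains a point $u$ with $s_n(u)\le2\eps|A_n|$.

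Only finitely many schemes are involved, so the resulting function has cost at most $O(1)+\eps L^d\#J_n\le2\eps|A_n|$ for large $n$. It is thus a candidate, and \eqref{eq:oracle} gives
\[
 \limsup_{n\to\infty}\fint_{A_n}(c_n-m)^2\le2\eps+C(d,r,M)\sqrt\eps .
\]
Let $\eps\to0$. Summing over the dyadic shells and applying the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
The two displaced configurations have the same law. By \eqref{eq:pgf} and the density of $C_c(E)$, we have $\Pi_X(f^\nu)=\Pi_{X'}(f^{\nu'})$ for all $f\in\cA$. Let $\nu_i:=(\nu+p_i)\otimes\delta_{w_i}$ be the law of the $i$-th displaced atom of $X$, and define $\nu'_k$ in the same way for $X'$ and $\nu'$. Then
\begin{equation}\label{eq:factor}
 \prod_i\bigl(1+z\,\nu_i(f)\bigr)=\prod_k\bigl(1+z\,\nu'_k(f)\bigr),\qquad z\in\Cc,\ f\in\cA,
\end{equation}
and both products converge absolutely by \eqref{eq:amalgam}.

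The measures $\nu_i$, $\nu'_k$ and their nonzero differences form a countable family of nonzero continuous linear functionals on $\cA$. By Baire's theorem, some $f$ lies in none of their kernels. Comparing the zeros in \eqref{eq:factor} for this $f$, we find that the families $(\nu_i)$ and $(\nu'_k)$ coincide, with multiplicities. Since $X\ne0$, we get $\nu+p_i=\nu'+p'_k$ for some $i$ and $k$, so $\nu'=\nu+a$ with $a=p_i-p'_k$. A probability measure on $\R^d$ has no nonzero period. The map $(p,w)\mapsto(\nu+p)\otimes\delta_w$ is therefore injective, and $X=X'+a$. Finally, $a=0$ if both laws are centered or if $\nu=\nu'$.
\end{proof}

\begin{obs}
Theorem~\ref{thm:blind} and Corollary~\ref{cor:exact} remain true if each atom is also deleted independently, with an unknown probability less than one. One lets $\nu$ be a nonzero sub-probability measure, whose missing mass is the deletion probability, and calls it centered when its normalization is. Formula \eqref{eq:pgf}, Lemma~\ref{lem:conc} and the proofs of this section are unchanged. Thus independent vacancies never hide a lattice, in contrast with the correlated vacancies of Theorem~\ref{thm:cloak}.
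\end{obs}

\section{The entropy criterion}\label{sec:criterion}

The necessity of zero entropy comes from a bound on the information that survives a wide Gaussian displacement.

\begin{prop}\label{prop:capacity}
Let $W$ be finite, let $X$ have a stationary law $P$ on $\cX_M$, and let $\nu$ be Gaussian with covariance $\sigma^2I$, $\sigma\ge2$. If $X$ is almost surely a Borel function of $X_\xi$, then
\[
 \ent(P)\le C\sigma^{-2d/(d+2)}\log\sigma,\qquad C=C(d,M,\#W).
\]
\end{prop}

\begin{proof}
Fix a partition $\alpha$ with $k$ cells, $\eps\in(0,1/4)$ and $\ell\ge1$. Since $\alpha(X)$ is a function of $X_\xi$, there is a local function $\beta$ with the same set of values, of some range $r$, such that $\pe(\beta(X_\xi)\ne\alpha(X))<\eps$. Choose $r'$ so that, uniformly over $\cX_M$, the probability that some atom from outside $B_{r'}$ lands in $B_r$ is less than $\eps$.

Let $U$ be the union of the cubes of the grid of mesh $\ell$ that meet $Q_L+B_{r'}$. Let $Y'$ consist of the displaced atoms whose sites lie in $U$. By stationarity, $\pe(\beta(Y'-n)\ne\alpha(X-n))<2\eps$ for every $n\in Q_L\cap\Z^d$. Write $\mathsf I$ for mutual information. By \eqref{eq:fano} and the data processing inequality,
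\begin{equation}\label{eq:info}
 \Sh(\alpha^L(X))\le\mathsf I(X;Y')+L^d\vartheta_k(2\eps).
\end{equation}

Let $X^\flat$ be obtained from the atoms of $X$ in $U$ by moving each to the center of its grid cube. It is determined by the number of atoms of each label in each cube. Hence $\Sh(X^\flat)\le C|U|\ell^{-d}\log(1+\ell)$. Moreover,
\[
 \mathsf I(X;Y')\le\Sh(X^\flat)+\mathsf I(X;Y'\mid X^\flat).
\]
The last term is at most the expected relative entropy of the law of $Y'$ given $X$ with respect to any law that depends only on $X^\flat$. We choose the law of the displacement of $X^\flat$. Two Gaussians with covariance $\sigma^2I$ and means $p,q$ have relative entropy $|p-q|^2/(2\sigma^2)$. Relative entropy is additive over independent atoms, and it does not increase when their order is forgotten. There are at most $C|U|$ atoms, so $\mathsf I(X;Y'\mid X^\flat)\le C|U|\ell^2/\sigma^2$.

Divide \eqref{eq:info} by $L^d$, let $L\to\infty$, and then let $\eps\to0$. Since $|U|/L^d\to1$ and $\alpha$ is arbitrary,
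\[
 \ent(P)\le C\bigl(\ell^{-d}\log(1+\ell)+\ell^2\sigma^{-2}\bigr).
\]
Take $\ell=\sigma^{2/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Sufficiency.} Fix $\nu$. Let $\cV=\cV(X)$ in case (i), where $X\in\cX_M$, and let $\cV=\{P\}$ in case (ii). By Proposition~\ref{prop:ident}, the continuous functions $KF_j$ separate the points of $\cX_M$. By the Stone--Weierstrass theorem, for real $f\in C_c(E)$ the function $Z\mapsto Z(f)$ is a uniform limit of polynomials in them. Polynomials are Lipschitz on unit cubes, so it suffices to estimate each function $m=KF$, $F=F_j$, by a local function with values in $[0,1]$.

Given $\eps\in(0,1)$, take $L^d\ge1/\eps$ and $\cC$ from Lemma~\ref{lem:dict}. For $Y\in\cN$, let $c_Y$ be the first word of $\cC$ that minimizes $\int_{Q_L}(F(Y-s)-c(s))^2ds$. For $Z\in\cX_M$ put $q(Z,s):=\e|c_{Z_\xi}(s)-m(Z-s)|^2$. Compare $c_{Z_\xi}$ with the word attaining $\Delta(Z)$ by means of \eqref{eq:square}. Lemma~\ref{lem:conc}(ii), applied to $Z$, gives
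\[
 \fint_{Q_L}q(Z,s)\,ds
 \le\Delta(Z)+4\,\e\max_{c\in\cC}\Bigl|\fint_{Q_L}\eta(s)\bigl(c(s)-m(Z-s)\bigr)ds\Bigr|
 \le\Delta(Z)+C\sqrt\eps .
\]
The function $G(Y):=\fint_{Q_L}c_{Y+s}(s)\,ds$ is local, with values in $[0,1]$. By Jensen's inequality,
\[
 \e|G(Z_\xi)-m(Z)|^2\le\fint_{Q_L}q(Z+s,s)\,ds .
\]
In case (i), put $Z=X-t$, average over $t\in B_R$ and replace $t$ by $t+s$, at a cost $O(L/R)$. In case (ii), integrate with respect to $P$ and use stationarity. In both cases the mean square error is at most $\eps+C\sqrt\eps$. This proves local recoverability in (i). In (ii) it shows that each $X(f)$ is an $L^1$ limit of functions of $X_\xi$, so $X$ is almost surely a Borel function of $X_\xi$. This part of the proof holds for any compact $W$.

\emph{Necessity.} Case (ii) follows from Proposition~\ref{prop:capacity}. In case (i), let $P\in\cV(X)$ have positive entropy, and suppose that $X$ is locally recoverable under the Gaussian law with covariance $\sigma^2I$.

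For each $r$, the law of the restriction of $Z_\xi$ to $B_r$ is continuous in total variation as a function of $Z\in\cX_M$. Indeed, the atoms outside a large ball reach $B_r$ with uniformly small probability. If $Z_n\to Z$ and the boundary of this ball carries no atom of $Z$, then the atoms of $Z_n$ in the ball converge to those of $Z$. Their labels are eventually the same, since $W$ is finite, and translation of a Gaussian is continuous in total variation.

Thus $Z\mapsto\e|G(Z_\xi)-Z(f)|$ is continuous for every local $G$. By \eqref{eq:avmax}, its $P$-integral can be made arbitrarily small by the choice of $G$. A configuration with law $P$ is therefore almost surely a function of its displacement. By Proposition~\ref{prop:capacity}, this is impossible for large $\sigma$.
\end{proof}

\section{Recovery of the diffraction at arbitrary entropy}\label{sec:known}

A null set of zeros of $\varphi$ can destroy only singular spectrum. We therefore condition on everything that has singular spectrum, and we show that this does not disturb the noise. The conditional generating functional can then be deconvolved up to an exponential factor, which the bound on the number of atoms rules out.

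\subsection{Conditioning on the singular spectrum}

Let $(T_t)_{t\in\R^d}$ be a measurable, probability preserving action on a standard space $\Omega$. The spectral measure $\varsigma$ of $s\in L^2(\Omega)$ is defined by $\e[(s\circ T_t)\,\overline s]=\int e_\lambda(t)\,d\varsigma(\lambda)$, where $e_\lambda(t):=e^{2\pi i\langle\lambda,t\rangle}$. The functions with singular spectral measure form a closed invariant subspace that is stable under complex conjugation. Its orthogonal complement consists of the functions with absolutely continuous spectral measure. Let $\cZ$ be the $\sigma$-algebra generated by the singular subspace. It is invariant, and every function orthogonal to $L^2(\cZ)$ has absolutely continuous spectral measure.

Call a real function $s\in L^1(\Omega)$ \emph{compressible} if, for every $\eps>0$ and all large $L$, there is a dictionary $\cC$ of at most $e^{\eps L^d}$ words with
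\[
 \e\min_{c\in\cC}\fint_{Q_L}|s\circ T_t-c(t)|\,dt<\eps .
\]

\begin{lem}\label{lem:singular}
Every real function in $L^1(\cZ)$ is compressible.
\end{lem}

\begin{proof}
Products of dictionaries show that a Lipschitz function of finitely many compressible functions is compressible. By stationarity, so is an $L^1$ limit of compressible functions. It is therefore enough to treat a real $s\in L^2$ with singular spectral measure $\varsigma$.

Give $L^2(Q_L)$ the normalized measure, denote its norm by $\|\cdot\|_L$, and let $\mathbf s$ be its random element $t\mapsto s\circ T_t$. For every finite-dimensional subspace $V$, expansion in an orthonormal basis of $V$ gives
\begin{equation}\label{eq:trace}
 \e\,\dist(\mathbf s,V)^2=\int\dist(e_\lambda,V)^2\,d\varsigma(\lambda).
\end{equation}
Fix $\delta\in(0,1)$ and a compact Lebesgue null set $A$ with $\varsigma(\R^d\setminus A)<\delta^2$. For $\kappa>0$, let $V_L$ be the span of those elements of the orthonormal basis $(e_{k/L})_{k\in\Z^d}$ for which $k/L\in A+B_\kappa$. For large $L$,
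\[
 \dim V_L\le|A+B_{2\kappa}|\,L^d .
\]
The $k$-th coefficient of $e_\lambda$ has modulus $\prod_{i=1}^d|\operatorname{sinc}(L\lambda_i-k_i)|$, where $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Hence $\dist(e_\lambda,V_L)^2\le C_d/(\kappa L)$ for $\lambda\in A$. By \eqref{eq:trace}, $\e\dist(\mathbf s,V_L)<2\delta$ for large $L$.

Let $\cC$ be a $\delta$-net, containing $0$, of the ball of radius $1/\delta$ in $V_L$, with $\#\cC\le(3/\delta^2)^{2\dim V_L}$. Using the word $0$ when $\|\mathbf s\|_L>1/\delta$, we get
\[
 \e\min_{c\in\cC}\|\mathbf s-c\|_L\le3\delta+\delta\,\e\|\mathbf s\|_L^2=\delta\,(3+\e s^2).
\]
Choose $\delta$ so that this is less than $\eps$. Since $|A+B_{2\kappa}|\to0$ as $\kappa\to0$, we can then choose $\kappa$ so that $\#\cC\le e^{\eps L^d}$. Finally, replace the words by their real parts.
\end{proof}

The lemma also justifies an example mentioned in the introduction. It shows that Theorem~\ref{thm:blind} covers the configurations considered in \cite{PV}.

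\begin{prop}\label{prop:singular}
An unlabeled $X\in\cX$ whose diffraction exists and is singular has zero entropy.
\end{prop}

\begin{proof}
Let $P\in\cV(X)$ and let $f\in C_c(\R^d)$ be real. By \eqref{eq:auto} and polarization, the spectral measure of $Z\mapsto Z(f)$ under $P$ is $|\widehat f|^2\,\widehat\gamma$, which is singular. These functions generate the Borel $\sigma$-algebra, so every indicator function $s$ is compressible. Rounding the words to $\{0,1\}$ at most doubles the error. By averaging over $u\in Q_1$, we find $u$ such that $(s\circ T_{n+u})_{n\in Q_L\cap\Z^d}$ differs from the nearest of the words $(c(n+u))_n$ in an expected fraction less than $2\eps$ of its places. By \eqref{eq:fano}, its entropy is at most $L^d(\eps+\vartheta_2(2\eps))$. Thus every partition into two sets, and hence every finite partition, has entropy rate zero.
\end{proof}

\begin{lem}\label{lem:indep}
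Let $X:\Omega\to\cX_M$ and $Y:\Omega\to\cN$ satisfy $X\circ T_t=X-t$ and $Y\circ T_t=Y-t$. Suppose that the conditional law of $Y$ given $X$ is that of $X_\xi$. Then, for every local $F:\cN\to[0,1]$,
\[
 \e[F(Y)\mid\cZ]=\e[KF(X)\mid\cZ].
\]
\end{lem}

\begin{proof}
Let $s$ be the indicator of a set in $\cZ$, and put $\eta(t)=F(Y-t)-KF(X-t)$. Given $\eps\in(0,1)$, take $L^d\ge1/\eps$ and a dictionary for $s$ from Lemma~\ref{lem:singular}, with its words truncated to $[0,1]$. Stationarity and Lemma~\ref{lem:conc}(ii), applied conditionally on $X$, give
\[
 |\e[s\,\eta(0)]|=\Bigl|\e\fint_{Q_L}(s\circ T_t)\,\eta(t)\,dt\Bigr|
 \le\eps+\e\max_{c\in\cC}\Bigl|\fint_{Q_L}c\,\eta\Bigr|\le\eps+C\sqrt\eps .
\]
Let $\eps\to0$.
\end{proof}

\subsection{Deconvolution of the generating functional}

\begin{proof}[Proof of Theorem~\ref{thm:nocloak}\textup{(i)}]
Let $Y$ have the common displaced law. Couple $X$ and $X'$ with $Y$ so that $Y$ is a displacement of each of them and they are conditionally independent given $Y$. The triple is stationary. Let $\cZ$ be the $\sigma$-algebra defined above for the translation action on $\Omega=\cX_M\times\cN\times\cX_M$. Using regular conditional laws, define
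\[
 \cG(f):=\e[\Pi_X(f)\mid\cZ],\qquad\cG'(f):=\e[\Pi_{X'}(f)\mid\cZ].
\]
At each point of $\Omega$ these are entire functions of $f\in\cA$. By Lemma~\ref{lem:indep} and \eqref{eq:pgf}, both $\cG(g_j^\nu)$ and $\cG'(g_j^\nu)$ equal $\e[F_j(Y)\mid\cZ]$. By continuity, almost surely $\cG(g^\nu)=\cG'(g^\nu)$ for all $g\in C_c(E)$ with $-1<g\le0$. Analytic continuation in the coefficients of a linear combination of such functions gives, almost surely,
\begin{equation}\label{eq:agree}
 \cG(g^\nu)=\cG'(g^\nu)\qquad\text{for all }g\in C_c(E).
\end{equation}

\emph{Step 1: a seminorm for which the functions $g^\nu$ are dense.} For $h\in\cA$ put $X^\circ(h):=X(h)-\e[X(h)\mid\cZ]$, and define $X'^\circ(h)$ in the same way. The intensity measure $\chi:=\e(X+X')$ is the product of Lebesgue measure and a finite measure on $W$. Consider the bounded operator
\[
 J:\cA\to L^2(\Omega)\oplus L^2(\Omega)\oplus L^2(E,\chi),\qquad
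 Jh:=\bigl(X^\circ(h),\,X'^\circ(h),\,h\bigr),
\]
and let $N(h)$ be the norm of $Jh$. Since $\cZ$ is invariant, $J$ intertwines the translations $h\mapsto h(\cdot+u)$ with a unitary group $(U_u)$ on the closure $\cH$ of its range. This group has absolutely continuous spectrum. For the first two components, this holds because they are orthogonal to $L^2(\cZ)$. For the third, it is Plancherel's theorem.

We have $J(g^\nu)=\bigl(\int U_u\,d\nu(u)\bigr)Jg$. In a spectral representation, this integral is multiplication by $\overline\varphi$, which is nonzero almost everywhere. It therefore has dense range in $\cH$. As $J(C_c(E))$ is dense in $\cH$, we conclude that
\begin{equation}\label{eq:dense}
 \inf_{g\in C_c(E)}N(h-g^\nu)=0\qquad\text{for every }h\in\cA .
\end{equation}

\emph{Step 2: continuity in this seminorm.} Let $\|f\|\le1/(4M)$. By \eqref{eq:amalgam}, we have $|1+f|\ge3/4$, $X(|f|^2)\le1/16$ and $|\Pi_X(f)-1|\le e^{1/4}-1<1/3$. In particular, the principal logarithms of $\cG(f)$ and $\cG'(f)$ are defined. Put
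\[
 \Psi(f):=\log\cG(f)-\log\cG'(f)-\e[X(f)-X'(f)\mid\cZ].
\]
Let $\partial_h$ denote the derivative in the direction $h\in\cA$. Then $\partial_h\Pi_X(f)=\Pi_X(f)\,X\bigl(h/(1+f)\bigr)$. Writing $h/(1+f)=h-hf/(1+f)$, we obtain
\[
 \partial_h\log\cG(f)-\e[X(h)\mid\cZ]
 =\e\Bigl[\frac{\Pi_X(f)}{\cG(f)}\Bigl(X^\circ(h)-X\Bigl(\frac{hf}{1+f}\Bigr)\Bigr)\Bigm|\cZ\Bigr].
\]
Here $|\Pi_X(f)/\cG(f)|\le2$. By the Cauchy--Schwarz inequality, $\e|X^\circ(h)|\le N(h)$ and $\e X(|hf|)\le N(h)/4$. The expected modulus of the right-hand side is thus at most $3N(h)$. The same holds for $X'$, and so
\begin{equation}\label{eq:deriv}
 \e|\partial_h\Psi(f)|\le6N(h).
\end{equation}
Consider the random symmetric multilinear forms
\[
 \Psi_k(f_1,\dots,f_k):=\partial_{f_1}\cdots\partial_{f_k}\Psi(0).
\]
We have $\Psi(0)=0$ and $\Psi_1=0$. For $k\ge2$, $\Psi_k$ is the difference of the conditional factorial cumulants of $X$ and $X'$. Apply Cauchy's formula to $\partial_h\Psi(z_2f_2+\dots+z_kf_k)$ on a small fixed polydisc. By \eqref{eq:deriv},
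\begin{equation}\label{eq:cumulant}
 \e|\Psi_k(h,f_2,\dots,f_k)|\le C(k,M)\,N(h)\,\|f_2\|\cdots\|f_k\| .
\end{equation}

\emph{Step 3: the cumulants of order at least two.} Let $k\ge2$. By \eqref{eq:agree}, $\Psi_k$ vanishes almost surely when all its arguments are of the form $g^\nu$. By \eqref{eq:dense} and \eqref{eq:cumulant}, it still vanishes when the first argument is replaced by an arbitrary element of $\cA$. By symmetry, we may then replace the other arguments one at a time. Hence, for each fixed $f\in\cA$, almost surely $\Psi_k(f,\dots,f)=0$ for every $k$. That is, $\Psi(zf)=0$ for small $z$.

\emph{Step 4: the first cumulant.} Let $f\in C_c(E)$ and $a:=\e[X(f)-X'(f)\mid\cZ]$. By Step 3, almost surely
\[
 \cG(zf)=e^{az}\,\cG'(zf)\qquad\text{for all }z\in\Cc .
\]
The number of atoms in the support of $f$ is bounded on $\cX_M$. Hence $\cG(zf)$ and $\cG'(zf)$ are nonzero polynomials in $z$. So $e^{az}$ is a rational function, which forces $a=0$. Setting $z=1$ and taking expectations gives $\e\,\Pi_X(f)=\e\,\Pi_{X'}(f)$. The choice $f=g_j$ shows that $X$ and $X'$ have the same law.
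\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocloak}\textup{(ii)} and of the last assertion]
Consider the real linear span in $C(\cX_M)$ of the constants, the functions $KF_j$, and the differences $Z\mapsto u(Z-t)-u(Z)$ with $u\in C(\cX_M)$ and $t\in\R^d$. We claim that it is dense. A real signed measure that annihilates it is translation invariant and has total mass zero. If it is not zero, its positive and negative parts are invariant and have the same mass. After normalization they are distinct stationary laws that give the same integral to every $KF_j$. Their displacements then have the same law, contrary to (i). The claim follows from the Hahn--Banach theorem.

Hence there is a linear combination $G$ of $1$ and finitely many $F_j$ such that $H-KG$ is uniformly within $\eps/3$ of a finite sum of such differences. The average of each difference along an orbit, over $B_R$, is $O(1/R)$ uniformly on $\cX_M$. Thus, for large $R$,
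\[
 \sup_{X\in\cX_M}\Bigl|\fint_{B_R}(KG-H)(X-t)\,dt\Bigr|\le\eps/2 .
\]
Apply Lemma~\ref{lem:conc}(i) to each $F_j$ occurring in $G$, with $A=B_R$, $a=1$, $v=C|B_R|$ and $x$ a small multiple of $v$. Outside an event of probability at most $e^{-cR^d}$, the averages of $G(X_\xi-t)$ and $KG(X-t)$ differ by at most $\eps/2$. This proves (ii).

For the last assertion, fix $f\in C_c(\R^d)$ and put $H(Z):=|\mu_Z(f)|^2$. Let $G_n$ be given by (ii) with $M=n$ and $\eps=1/n$. These functions do not depend on $X$. If $X\in\cX$ and $\mu_X$ has autocorrelation $\gamma$, then \eqref{eq:auto} and Borel--Cantelli give, almost surely,
\[
 \gamma(f*\widetilde f)=\lim_{n\to\infty}\ \limsup_{R\to\infty,\ R\in\N}\ \fint_{B_R}G_n(X_\xi-t)\,dt .
\]
Countably many of these values determine $\gamma$, and hence $\widehat\gamma$.
\end{proof}

\section{Total cloaking}\label{sec:cloak}

In this section the configurations are unlabeled. Fix $\tau>0$, let $\Sigma:=(-\tau/2,\tau/2)^d$, and put $k_\tau(x):=\int_\Sigma e_\lambda(x)\,d\lambda$. Call a lattice $\Lambda$ \emph{admissible} if the translates of $\Sigma$ by the dual lattice $\Lambda^*$ are disjoint. Let $PW$ be the space of functions in $L^2(\R^d)$ whose Fourier transform vanishes outside $\Sigma$. For admissible $\Lambda$, Parseval's identity shows that
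\[
 S_\Lambda:PW\to\ell^2(\Lambda),\qquad S_\Lambda u:=\covol(\Lambda)^{1/2}\,u|_\Lambda,
\]
is an isometry. Thus $S_\Lambda S_\Lambda^*$ is an orthogonal projection, with kernel $\covol(\Lambda)\,k_\tau(x-y)$. Let $X_\Lambda$ be the determinantal process on $\Lambda$ with this kernel. We use three standard facts \cite{Soshnikov}: this process exists, it is ergodic under translations by $\Lambda$, and
\begin{equation}\label{eq:det}
 \e\prod_{p\in X_\Lambda}\bigl(1+g(p)\bigr)=\det(I+gS_\Lambda S_\Lambda^*)=\det(I+S_\Lambda^*gS_\Lambda),\qquad g\in\ell^1(\Lambda).
\end{equation}

By the ergodic theorem, $X_\Lambda$ almost surely has density $\tau^d$ and autocorrelation
\[
 \gamma=\tau^d\delta_0+\covol(\Lambda)\sum_{p\in\Lambda}\bigl(\tau^{2d}-|k_\tau(p)|^2\bigr)\delta_p .
\]
This differs from $\tau^{2d}\covol(\Lambda)\,\delta_\Lambda$ by a finite measure. The pure point part of the diffraction is therefore $\tau^{2d}\delta_{\Lambda^*}$, and different lattices give different sets of Bragg peaks.

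\begin{lem}[compare \cite{LR}]\label{lem:dpp}
Let $\Lambda$ and $\Lambda'$ be admissible. If $\varphi$ vanishes on $(\Lambda^*\mathbin{\triangle}\Lambda'^*)+(-\tau,\tau)^d$, then the displacements of $X_\Lambda$ and $X_{\Lambda'}$ have the same law.
\end{lem}

\begin{proof}
By \eqref{eq:pgf} and \eqref{eq:det}, it suffices to prove that $S_\Lambda^*g^\nu S_\Lambda=S_{\Lambda'}^*g^\nu S_{\Lambda'}$ for every $g\in C_c^\infty(\R^d)$. Let $u$ and $v$ have Fourier transforms in $C_c^\infty(\Sigma)$. Such functions are dense in $PW$. The function $h:=g^\nu u\overline v$ is in the Schwartz class, and Poisson summation gives
\[
 \langle S_\Lambda^*g^\nu S_\Lambda u,v\rangle=\covol(\Lambda)\sum_{p\in\Lambda}h(p)=\sum_{k\in\Lambda^*}\widehat h(k).
\]
Now $\widehat h$ is the convolution of $\widehat g\,\overline\varphi$ with a function supported in $(-\tau,\tau)^d$. Hence $\widehat h$ vanishes on $\Lambda^*\mathbin{\triangle}\Lambda'^*$, and the last sum is the same for both lattices.
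\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cloak}]
(i) After a dilation we may assume that $\varphi$ vanishes outside $(-\delta,\delta)^d$, with $0<\delta<1$. Take $\tau=1-\delta$, $\Lambda=\Z^d$ and $\Lambda'=a\Z^d$. Every nonzero vector $k$ of either dual lattice has a coordinate of modulus at least one. Hence both lattices are admissible, and $k+(-\tau,\tau)^d$ does not meet $(-\delta,\delta)^d$. Lemma~\ref{lem:dpp} applies.

(ii) Take $\tau<1/2$ with $(2\tau)^d<\eps$, and let $\Lambda=\Z^d$ and $\Lambda'=2\Z\times\Z^{d-1}$. Both are admissible. The set
\[
 A:=(\tfrac12,0,\dots,0)+\Z^d+[-\tau,\tau]^d
\]
is closed, symmetric and periodic, of density $(2\tau)^d$. It contains $(\Lambda^*\mathbin{\triangle}\Lambda'^*)+(-\tau,\tau)^d$. It remains to find a characteristic function whose zero set is $A$.

Write $\R^d\setminus A$ as a union of open cubes $\lambda_j+(-r_j,r_j)^d$, $j\ge1$, with $r_j<\frac12-\tau$. Let $\psi(\lambda):=\prod_{i=1}^d\max\{0,1-|\lambda^{(i)}|\}$, where the $\lambda^{(i)}$ are the coordinates of $\lambda$, and put
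\[
 \varphi_j(\lambda):=\psi\Bigl(\frac\lambda{r_j}\Bigr)+\frac12\psi\Bigl(\frac{\lambda-\lambda_j}{r_j}\Bigr)+\frac12\psi\Bigl(\frac{\lambda+\lambda_j}{r_j}\Bigr).
\]
This is the Fourier transform of a nonnegative integrable function, namely a Fej\'er kernel multiplied by $1+\cos2\pi\langle\lambda_j,x\rangle$. It is nonnegative, vanishes on $A$, and is positive on the $j$-th cube. Therefore $\varphi:=\sum_j2^{-j}\varphi_j/\varphi_j(0)$ is a characteristic function whose zero set is exactly $A$.
\end{proof}

\end{document}
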